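# Frobenius manifolds for elliptic root systems of arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito and Satake constructed a Frobenius structure on the orbit space of an elliptic Weyl group when the root system has codimension one. We remove this hypothesis. In every codimension we construct and classify the Frobenius structures on open subsets of the orbit space that have the standard intersection form, the standard Euler field and a globally holomorphic unit. In codimension $m$ there are, up to scaling, exactly $m^2$ maximal ones in type $A_l^{(1,1)}$ and $\binom{m+2}{3}$ in every other type. We also show that a structure on the whole orbit space exists only for $m=1$, and that Satake's uniqueness theorem needs no assumption on the Euler field.

## 1. Introduction

### 1.1. Setting

We follow [Sa1, §§2–3]. Let $R\subset(F,I)$ be an oriented marked elliptic root system of rank $l$. Let $\mathbf a,\mathbf b$ be an admissible frame of $\operatorname{rad}I$, with marking $\mathbf a$. As in [Sa1], $R/\mathbb R\mathbf a$ is always assumed reduced. Let $(F^1,I^1)$ be the hyperbolic extension, and let $W\subset GL(F)$ and $\widetilde W\subset GL(F^1)$ be the Weyl groups. Put $n=l+2$ and
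$$Y=\{y\in\operatorname{Hom}_{\mathbb R}(F^1,\mathbb C): y(\mathbf a)=1,\ y(\mathbf b)\in\mathbb H\},$$
$$X_\tau=\{x\in\operatorname{Hom}_{\mathbb R}(F,\mathbb C): x(\mathbf a)=1,\ x(\mathbf b)=\tau\}.$$
The elements of $F^1_{\mathbb C}$ are the affine functions on $Y$, and we write $\tau$ for the function $\mathbf b$. The form $I^1$ defines a constant nondegenerate cometric $g$ on $Y$, denoted $I^*$ in [Sa1].

We use the following known facts, which hold in every codimension ([S1], [S2]; see also [Sa1, §2 and §3.1]).

**(F1)** $W$ is an extension of the Weyl group $\overline W$ of the finite root system $\overline R\subset F/\operatorname{rad}I$ by a lattice $\Lambda$. This lattice acts on $X_\tau\cong\mathbb C^l$ by translations, with compact quotient.

**(F2)** $\widetilde W$ acts properly discontinuously on $Y$. There are basic invariants $s^1,\dots,s^{n-1}$ such that, with $s^n=\tau$, the map
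$$p=(s^1,\dots,s^n):Y\to M:=\mathbb C^{n-1}\times\mathbb H$$
identifies $Y/\widetilde W$ with $M\setminus Z$, where $Z=\{0\}\times\mathbb H$. The cometric $g$ descends and extends holomorphically to $M$.

**(F3)** There is a $\widetilde W$-invariant constant vector field $E$ on $Y$, annihilating $F$, with $Es^i=d_is^i$ and
$$1=d_1=\dots=d_m>d_{m+1}\ge\dots\ge d_{n-1}>d_n=0 .$$
The map $\hat\sigma=\exp(2\pi\mathrm iE)$ of $Y$ comes from a real isometry of $F^1$, and a positive power of it lies in $\widetilde W$.

The integer $m$ is the *codimension* of $R$. After multiplying $g$ by a constant, we assume $g(d\tau,\cdot)=E$.

A Frobenius structure $(\circ,e,\mathcal E,J)$ is as in [Sa1, §3.2]. In particular the unit $e$ is flat, $\mathcal L_{\mathcal E}\circ=\circ$, and $\mathcal L_{\mathcal E}J=DJ$. With $\eta=J^{-1}$, its intersection form is $(\theta,\theta')\mapsto J(\mathcal E,\eta\theta\circ\eta\theta')$. If this form equals $g$, the axioms give
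$$[\mathcal E,e]=-e,\qquad \mathcal L_eg=\eta,\qquad \mathcal L_e^2g=0,\qquad \mathcal L_{\mathcal E}g=(1-D)g .\tag{1}$$
The *rescalings* $(c^{-1}\circ,ce,\mathcal E,c^{-1}J)$, $c\in\mathbb C^*$, have the same intersection form.

### 1.2. Previous results

For $m=1$, Saito [S2] constructed the flat metric. Satake [Sa1] proved that $M$ then has a Frobenius structure with intersection form $g$ and Euler field $E$, and that these two conditions determine it up to rescaling. His later paper [Sa2] defines "good basic invariants" in general, but relates them to Frobenius structures only for $m=1$. The condition $m=1$ holds for only finitely many root systems.

For $m>1$, the best results I know are those of Dubrovin [D] in rank one and of Bertola [B]. Bertola constructs a Frobenius structure, away from a divisor, for the Jacobi groups of types $A_l$ and $B_l$. These correspond to $A_l^{(1,1)}$ and $C_l^{(1,1)}$, where all basic invariants have the same degree. The related constructions in [A], [DSZZ] and [JLTZ] concern other groups. I know of no earlier construction covering all elliptic root systems, and of no classification for general $m$.

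### 1.3. New results

Let $N=\{s^{m+1}=\dots=s^{n-1}=0\}\subset M$. Its projectivized fibre is a subspace $\mathbb P^{m-1}$ of the weighted projective space $X_\tau/W$. A *vertex* is a point of $\mathbb P^{m-1}$ represented by some $x\in X_\tau$ that is the only fixed point of its stabilizer $W_x$. We show in §2 that the set of vertices does not depend on $\tau$.

**Theorem A.** *Let $R$ have any codimension $m$.*

1. *The set of vertices is finite and nonempty.*
2. *For each vertex $v$ there are a holomorphic vector field $e_v$ on $M$ and members $\varphi_1,\dots,\varphi_\nu$ of a system of basic invariants such that*
$$U_v=\{\varphi_1\cdots\varphi_\nu\ne0\}\subset M$$
*carries a Frobenius structure with unit $e_v$, Euler field $E$ and intersection form $g$. This structure is generically semisimple. We have $\nu\le m-1$, and $\nu=0$ only if $m=1$.*
3. *A finite unramified covering of $U_v$ has global flat coordinates $t^1,\dots,t^{n-1},t^n=\tau$. The potential lies in*
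$$\mathcal A=\mathcal O(\mathbb H)[t^1,\dots,t^{n-1},\xi_1^{-1},\dots,\xi_\nu^{-1}],$$
*where the $\xi_j$ are among the $t^\alpha$.*
4. *Let a nonempty connected open set $\Omega\subset M$ carry a Frobenius structure with intersection form $g$ and Euler field $E$, whose unit extends holomorphically to $M$. Then there is a unique vertex $v$ such that $\Omega\subset U_v$ and the structure is a rescaling of the one in part 2.*

**Theorem B.** *The number of vertices is $m^2$ in type $A_l^{(1,1)}$ and $\binom{m+2}{3}$ in every other type.*

We also compute the degrees of the flat coordinates in the classical types. For example, $D_l^{(1,1)}$ has exactly $\binom{l-1}{3}$ structures. They fall into at least as many local isomorphism classes as there are partitions of $l$ into four positive parts.

**Theorem C.** *Let $\Omega\subset M$ be the complement of a closed analytic subset of codimension at least two, for example $\Omega=M$ or $\Omega=Y/\widetilde W$. Then $\Omega$ carries a Frobenius structure with intersection form $g$ if and only if $m=1$. In that case the structure is unique up to rescaling. No assumption on the unit or the Euler field is needed.*

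The flat coordinates are obtained from weighted Taylor expansions of the invariants. This idea is due to Satake [Sa2], who expands at regular points fixed by the semisimple part of a Coxeter transformation. For $m>1$ we expand instead at vertices, which lie on the discriminant, and we take the weights from Springer's twisted Coxeter elements for the stabilizer. The passage from a flat pencil to a product follows [D] and [Sa1].

## 2. Stabilizers and vertices

Automorphisms act on functions by pull-back. The map $\hat\sigma$ commutes with $\widetilde W$ and induces an automorphism $\sigma$ of $M$ with fixed set $N$. The group $\widehat W=\langle\widetilde W,\hat\sigma\rangle$ contains $\widetilde W$ with finite index, so its stabilizers on $Y$ are finite.

For $y\in Y$ put
$$x=y|_F,\qquad V=\ker x\subset F,\qquad G=\widetilde W_y,\qquad \widehat G=\widehat W_y .$$
Since $1$ and $\tau$ are independent over $\mathbb R$, we have $F=V\oplus\operatorname{rad}I$. Thus $V$ is definite and $F^1=V\oplus V^\perp$.

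The group $\widehat G$ preserves this decomposition. It acts trivially on $\operatorname{rad}I$ and on $V^\perp/\operatorname{rad}I=F^1/F$. Being finite, it acts trivially on $V^\perp$. Hence it acts faithfully on $V\cong F/\operatorname{rad}I$, as a subgroup of $\overline W$.

Choose $u\in V^\perp_{\mathbb C}$ with
$$g(du,d\tau)=1,\qquad g(du,du)=0,\qquad u(y)=0 .$$
Then $u$, a basis of $V_{\mathbb C}$ and $\tau$ are global coordinates on $Y$. In these coordinates $E=\partial_u$, and $\widehat G$ fixes $u$ and $\tau$.

Since $Y/\widetilde W$ is smooth, the Chevalley–Shephard–Todd theorem shows that $G$ is generated by reflections. So $G$ is the Weyl group of a $\widehat G$-stable root system $\Sigma\subset V$, consisting of the indivisible roots of $\overline R$ whose reflections lie in $G$. The following functions are local coordinates on $M$ at $p(y)$:
$$u,\quad \tau,\quad\text{a basis of }V^G_{\mathbb C},\quad\text{basic invariants of $G$ in }\operatorname{Sym}(\mathbb C\Sigma).\tag{2}$$

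Now suppose $p(y)\in N$. Then $\widehat G\cap\widetilde W\hat\sigma$ is a coset $G\rho$, and it generates $\widehat G$. We choose $\rho$ so that it preserves a base of $\Sigma$. Every element of $G\rho$ induces $\sigma$ on $M$.

**Lemma 1.** *Let $p(y)\in N$.*

* (a) *Restriction gives an isomorphism $\widehat G\to W_x$. The whole fixed set of $W_x$ in $X_\tau$ lies over $\mathbb P^{m-1}$.*
* (b) *The restriction of $g$ to the $\sigma$-invariant covectors at $p(y)$ has rank $2+\dim V^{\widehat G}$.*

*Proof.* (a) Injectivity was shown above. If $w\in\widetilde W$ fixes $x$, then $wy=\exp(cE)y$ for some $c\in\mathbb C$. So $\exp(cE)$ fixes $p(y)\in N\setminus Z$, which forces $c\in2\pi\mathrm i\mathbb Z$. Hence $\hat\sigma^jw\in\widehat G$ for some $j$, proving surjectivity.

If $W_x$ fixes $x'$, then $\widehat G$ fixes every lift $y'$ of $x'$, because it fixes $u$. In particular $\rho y'=y'$, so $p(y')\in N$.

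(b) Use the coordinates (2). The basic invariants of $G$ vanish to order at least two at $y$, so their differentials lie in the kernel of $g$ at $p(y)$. On the span of the other differentials, $g$ is given by $I^1$. Both spans are $\sigma$-stable. The invariant part of the second is spanned by $du$, $d\tau$ and $dV^{\widehat G}$, and it is nondegenerate. ∎

Call $y$ *special* if $p(y)\in N$ and $V^{\widehat G}=0$. By Lemma 1(a), this says exactly that $x$ represents a vertex.

All points of the surface
$$S=\{y'\in Y: y'|_V=0\}\cong\mathbb C\times\mathbb H$$
have the same $V$, $G$ and $\widehat G$ as $y$. So if $y$ is special, every point of $S$ is special, and $S$ determines one vertex for each $\tau$. Since $S$ is determined by any of its points, this identifies the sets of vertices for all $\tau$.

**Proof of Theorem A(1).** Consider the compact torus $\mathcal T=X_\tau/\Lambda$. Call a connected component of the fixed set of a subgroup of $\overline W$ a *flat*. There are finitely many flats, and each is a translate of a subtorus. An intersection of flats is a disjoint union of flats.

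By Lemma 1(a), the preimage $B\subset\mathcal T$ of $\mathbb P^{m-1}$ is a union of flats. The vertices are the images of the zero-dimensional flats contained in $B$, so they are finite in number.

Suppose there are none. Then every flat in $B$ has Euler characteristic zero. By inclusion–exclusion, so does every union of flats in $B$, and in particular each fixed set $B^w$. This gives the contradiction
$$m=\chi(\mathbb P^{m-1})=\chi(B/\overline W)=\frac1{|\overline W|}\sum_{w\in\overline W}\chi(B^w)=0 .\qquad∎$$

## 3. A lemma on finite Weyl groups

In this section $\Sigma$ is a reduced root system of rank $k$ with Weyl group $G$. Let $\rho$ be an isometric automorphism of $\Sigma$ that preserves a base and permutes the irreducible components transitively. Let $r$ be the number of $\rho$-orbits on the base, and put $h=|\Sigma|/r$.

There is an element $w\in G\rho$ with the following property.

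> **(∗)** $w^h=1$, and $1$ is not an eigenvalue of $w$. The eigenvalue $e^{2\pi\mathrm i/h}$ is simple, and its eigenvector $\xi\in\mathbb C\Sigma$ is orthogonal to no root.

For irreducible $\Sigma$, take a Coxeter element if $\rho=1$ and a twisted Coxeter element otherwise [Sp, §7]. The twisted cases are as follows.

| type | $h$ | $w$ |
|---|---|---|
| ${}^2A_{2j}$ | $4j+2$ | minus a $(2j+1)$-cycle |
| ${}^2A_{2j-1}$ | $4j-2$ | minus a $(2j-1)$-cycle |
| ${}^2D_j$ | $2j$ | a negative $j$-cycle |
| ${}^3D_4$ | $12$ | characteristic polynomial $X^4-X^2+1$ |
| ${}^2E_6$ | $18$ | characteristic polynomial $X^6-X^3+1$ |

If $\Sigma$ has $c$ components, choose $w'$ in the Weyl group of the first component so that $w'\rho^c$ satisfies (∗) there. Then $w=w'\rho$ satisfies (∗). Indeed, its characteristic polynomial is $P(X^c)$, where $P$ is that of $w'\rho^c$ on the first component. Also, the components of $\xi$ are nonzero multiples of the $w$-translates of a regular eigenvector of $w'\rho^c$.

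Fix any $w\in G\rho$ satisfying (∗). Let $z_1=\xi,z_2,\dots,z_k$ be an eigenbasis of $\mathbb C\Sigma$, with eigenvalues $e^{2\pi\mathrm ia_j}$, $0<a_j<1$. Give $z_j$ the *weight* $a_j$. Then $a_1=1/h<a_j$ for $j>1$.

Choose homogeneous basic invariants $f_1,\dots,f_k\in\mathbb C[z]$ of $G$ that are eigenvectors of $\rho$. Write their eigenvalues as $e^{2\pi\mathrm i\epsilon_i}$ with $0<\epsilon_i\le1$. Since $w$ and $\rho$ act in the same way on invariants, every monomial of $f_i$ has weight in $\epsilon_i+\mathbb Z_{\ge0}$. Let $\psi_i$ be the part of $f_i$ of weight $\epsilon_i$.

**Lemma 2.** *Exactly $r$ of the $\epsilon_i$ equal $1$. The Jacobian of $\psi=(\psi_1,\dots,\psi_k)$ is a nonzero constant times $\xi^{|\Sigma|/2}$. After renumbering and scaling the $f_i$, the function $\psi_1$ is a positive power of $\xi$, and*
$$\psi:\{\xi\neq0\}\to\mathbb C^*\times\mathbb C^{k-1}$$
*is a finite unramified covering.*

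*Proof.* The automorphism $\rho$ fixes the regular point at which all simple roots equal $1$. At that point the $df_i$ form an eigenbasis for $\rho$. So the $e^{2\pi\mathrm i\epsilon_i}$ are the eigenvalues of $\rho$ on $\mathbb C\Sigma$. Since $\rho$ permutes a basis with $r$ orbits, the first assertion follows.

As $\rho$ and $w$ are real, their spectra are stable under conjugation. Therefore
$$\sum\epsilon_i=r+\frac{k-r}2,\qquad\sum a_j=\frac k2 .$$
Hence the Jacobian of $\psi$ is the part of weight $r/2$ of the Jacobian of $f$. The latter is a nonzero constant times $\prod_{\alpha>0}\alpha$. By (∗), each root is a nonzero multiple of $\xi$ plus terms of larger weight. So the lowest part of the product is a nonzero multiple of $\xi^{|\Sigma|/2}$, whose weight is $|\Sigma|/(2h)=r/2$. This proves the second assertion.

In particular the Jacobian of $\psi$ is nonzero at $(1,0,\dots,0)$. We may therefore number the $f_i$ so that $\psi_i$ contains the monomial $\xi^{\deg f_i-1}z_i$.

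Give $z_j$ the *reduced weight* $a_j-1/h$. This is zero for $\xi$ and positive for the other variables. Each $\psi_i$ is homogeneous for both degree and weight, so it is homogeneous of reduced weight $a_i-1/h$. Thus $\psi_1$ is a nonzero multiple of a power of $\xi$.

For fixed $\xi\ne0$, the map $(\psi_2,\dots,\psi_k)$ is a graded endomorphism of the positively graded ring $\mathbb C[z_2,\dots,z_k]$ with invertible linear part. By induction on the grading, it is an automorphism. The last assertion follows. ∎

## 4. The flat pencil attached to a vertex

Fix a vertex $v$ and a special point $y$ over it, and use the notation of §2.

### 4.1. Weights and the unit

Group the irreducible components of $\Sigma$ into $\rho$-orbits $\Sigma_1,\dots,\Sigma_\nu$. Choose $w\in G\rho$ satisfying (∗) on each $\Sigma_j$, with eigenvector $\xi_j$. On $V^G$ the element $w$ acts as $\rho$, and it has no nonzero fixed vector there because $y$ is special.

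Let $t^2,\dots,t^{n-1}$ consist of an eigenbasis of $V^G_{\mathbb C}$ and the eigenbases of the $\mathbb C\Sigma_j$ from §3. Write their eigenvalues as $e^{2\pi\mathrm ia_\alpha}$ with $0<a_\alpha<1$. Put
$$t^1=u,\quad a_1=1,\qquad t^n=\tau,\quad a_n=0 .$$
Give $t^\alpha$ and $dt^\alpha$ the weight $a_\alpha$.

Let $\eta_0^{\alpha\beta}$ be the constant matrix of $g$ on $Y$ in these coordinates. Since $w$ is an isometry,
$$\eta_0^{\alpha\beta}=0\ \text{ unless }\ a_\alpha+a_\beta=1,\qquad \eta_0^{n\beta}=\delta^\beta_1.\tag{3}$$

The curve $\gamma=p(S\cap\{u=0\})$ is a nowhere vanishing section $(\gamma^1(\tau),\dots,\gamma^m(\tau))$ of $N\to\mathbb H$. Define
$$e_v=\sum_{i\le m}\gamma^i(\tau)\frac{\partial}{\partial s^i}.$$
Another choice of $y$ over $v$ only multiplies $e_v$ by a constant.

Holomorphic vector bundles on $\mathbb H$ are trivial, and their exact sequences split. So after changing $s^1,\dots,s^m$ by a matrix in $GL_m(\mathcal O(\mathbb H))$, we may assume
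$$\gamma=(1,0,\dots,0),\qquad e:=e_v=\partial/\partial s^1 .$$
On $S$ we then have $s^1=\exp u$ and $s^i=0$ for $1<i<n$.

### 4.2. The leading-term map

Consider the functions $x^i=s^i-\delta^i_1$ on $Y$. For $i<n$, expand $x^i$ in powers of $t^1,\dots,t^{n-1}$, with coefficients in $\mathcal O(\mathbb H)$. There is no constant term, and $w$ multiplies $x^i$ by $e^{2\pi\mathrm id_i}$. Hence
$$x^i=\Phi^i+(\text{terms of weight}\ge d_i+1),\tag{4}$$
where $\Phi^i$ is a polynomial of weight $d_i$. With $\Phi^n=\tau$ we obtain a map
$$\Phi:Y\to M,\qquad \Phi^*s^i=\Phi^i .$$
Restriction to $S$ shows that $\partial\Phi^i/\partial t^1=\delta^i_1$. Thus $\Phi$ carries $\partial/\partial t^1$ to $e$, and it carries $\sum a_\alpha t^\alpha\,\partial/\partial t^\alpha$ to $E$.

**Proposition 3.** *There is a system of basic invariants, with distinguished members $\varphi_1,\dots,\varphi_\nu$, having the following properties.*

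* *Each $\Phi^*\varphi_j$ is a positive power of $\xi_j$.*
* *In these coordinates the Jacobian of $\Phi$ is a nonzero constant times $\prod_j\xi_j^{|\Sigma_j|/2}$.*
* *The map $\Phi$ restricts to a finite unramified covering*
$$\widetilde U:=\{\xi_1\cdots\xi_\nu\ne0\}\longrightarrow U_v:=\{\varphi_1\cdots\varphi_\nu\ne0\}.$$

*Moreover $\nu\le m-1$, and $\nu=0$ only if $m=1$.*

*Proof.* Let $f^1,\dots,f^{n-1}$ consist of $u$, the eigenbasis of $V^G_{\mathbb C}$, and the basic invariants of the $\Sigma_j$ chosen in §3. By (2), these functions and $\tau$ are local coordinates on $M$ at every point of $\gamma$.

The $f^i$ are eigenfunctions of $\sigma$, and so are the $x^i$. Comparing eigenvalues on the cotangent space, we may number the $f^i$ so that $f^i$ has eigenvalue $e^{2\pi\mathrm id_i}$. Counting the eigenvalue $1$ with Lemma 2 gives
$$m=1+r_1+\dots+r_\nu,$$
where $r_j\ge1$ is the number $r$ for $\Sigma_j$. This proves the last assertion.

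Expand $x^i$ as a power series in the $f^k$ over $\mathcal O(\mathbb H)$, and give $f^k$ the degree $d_k$. All monomials of $x^i$ have degree in $d_i+\mathbb Z_{\ge0}$. Let $A^i(f,\tau)$ be the part of degree $d_i$. It contains every linear term, because $0<d_k\le1$ for $k<n$. So $A$ has invertible linear part for every $\tau$. It is therefore a graded automorphism of the polynomial ring over $\mathcal O(\mathbb H)$.

Let $\psi^i$ be the part of $f^i$ of weight $d_i$. Then $\Phi^i=A^i(\psi,\tau)$. The components of $A^{-1}(s,\tau)$ form a new system of basic invariants, and their pull-backs under $\Phi$ are the $\psi^i$. In these coordinates, $\Phi$ is the product of an identity map and the $\nu$ maps of Lemma 2. The remaining assertions follow. ∎

### 4.3. The pencil

Repeated upper and lower tensor indices are summed from now on. The *Christoffel forms* of $g$ in coordinates $s^i$ are
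$$\omega^{ij}=\Gamma^{ij}_k\,ds^k=g(ds^i,\nabla ds^j),$$
where $\nabla$ is the Levi-Civita connection of $g$. With $\partial_\alpha=\partial/\partial t^\alpha$ we have
$$p^*g^{ij}=\eta_0^{\alpha\beta}\,\partial_\alpha x^i\,\partial_\beta x^j,\qquad p^*\omega^{ij}=\eta_0^{\alpha\beta}\,\partial_\alpha x^i\;d(\partial_\beta x^j).\tag{5}$$

The second expression is a holomorphic $\widetilde W$-invariant 1-form on $Y$. Such a form descends holomorphically wherever the stabilizer is trivial or generated by one reflection. The remaining points of $M$, including $Z$, form a set of codimension at least two. So $\omega^{ij}$ is holomorphic on $M$. Both $g^{ij}$ and $\omega^{ij}$ are homogeneous of degree $d_i+d_j$ for $E$, and hence polynomial in $s^1,\dots,s^{n-1}$.

**Proposition 4.** *Put $\eta=\mathcal L_eg$. Then $\mathcal L_e\eta=0$, and $\eta$ is nondegenerate exactly on $U_v$. In the local coordinates $t^\alpha$ on $U_v$ given by $\Phi$, the matrix of $\eta$ is $\eta_0$. For every $\lambda\in\mathbb C$ the cometric $g+\lambda\eta$ is generically nondegenerate and flat, and its Christoffel forms in the coordinates $t^\alpha$ do not depend on $\lambda$.*

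*Proof.* Let $\theta$ be $g^{ij}$ or $\omega^{ij}$, of degree $d=d_i+d_j\le2$. Then $\mathcal L_e^3\theta$ has negative degree, so it vanishes. Let $p_0=(x^1,\dots,x^n):Y\to M$. The map $p$ is $p_0$ followed by the time-one flow of $e$, so
$$p^*\theta=p_0^*\big(\theta+\mathcal L_e\theta+\tfrac12\mathcal L_e^2\theta\big).\tag{6}$$
By (4), $p_0^*\mathcal L_e^k\theta$ equals $\Phi^*\mathcal L_e^k\theta$, which has weight $d-k$, plus terms of larger weight. By (3), (4) and (5), the left side of (6) has only terms of weight at least $d-1$.

Comparing terms of weight $d-2$ gives $\Phi^*\mathcal L_e^2\theta=0$. Since $\Phi$ has dense image, $\mathcal L_e^2\theta=0$. Comparing terms of weight $d-1$ now gives
$$\Phi^*\eta^{ij}=\eta_0^{\alpha\beta}\,\partial_\alpha\Phi^i\,\partial_\beta\Phi^j,\qquad \Phi^*\mathcal L_e\omega^{ij}=\eta_0^{\alpha\beta}\,\partial_\alpha\Phi^i\;d(\partial_\beta\Phi^j).\tag{7}$$

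The first identity says that $\Phi$ carries $\eta_0$ to $\eta$. In the coordinates of Proposition 3, $\Phi^*\det\eta$ is therefore a nonzero constant times $\prod\xi_j^{|\Sigma_j|}$. So a power of $\det\eta$ is a monomial in $\varphi_1,\dots,\varphi_\nu$ with positive exponents. Hence $\eta$ is nondegenerate exactly on $U_v$.

The second identity in (7) says that the $\mathcal L_e\omega^{ij}$ are the Christoffel forms of $\eta$ in the coordinates $s^i$. The cometric $g+\lambda\eta$ is the translate of $g$ by the flow of $e$. It is therefore generically nondegenerate and flat, with Christoffel forms $\omega^{ij}+\lambda\mathcal L_e\omega^{ij}$.

Christoffel forms transform by the rule
$$\omega^{\alpha\beta}=\frac{\partial t^\alpha}{\partial s^i}\frac{\partial t^\beta}{\partial s^j}\,\omega^{ij}+g^{ij}\frac{\partial t^\alpha}{\partial s^i}\,d\Big(\frac{\partial t^\beta}{\partial s^j}\Big),$$
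which is linear in the pair $(g,\omega)$. So in the coordinates $t^\alpha$, the coefficient of $\lambda$ consists of the Christoffel forms of $\eta$. These vanish, because $\eta$ is constant in these coordinates. ∎

## 5. The product: proof of Theorem A(2) and A(3)

Pull back $g,\eta,e,E$ from $U_v$ to $\widetilde U$ by $\Phi$. Then
$$\eta=\eta_0,\qquad e=\partial_1,\qquad E=\sum a_\alpha t^\alpha\partial_\alpha,\qquad g^{n\beta}=a_\beta t^\beta .$$
By Proposition 3, the inverse Jacobian matrix of $\Phi$ has entries in $\mathcal A$. Hence $g^{\alpha\beta}\in\mathcal A$. Both $g^{\alpha\beta}$ and $\omega^{\alpha\beta}=\Gamma^{\alpha\beta}_\gamma dt^\gamma$ are homogeneous of degree $a_\alpha+a_\beta$.

**Existence.** The Levi-Civita connection of $g$ is metric, torsion-free and flat. In contravariant form these conditions read
$$dg^{\alpha\beta}=\omega^{\alpha\beta}+\omega^{\beta\alpha},\qquad g^{\alpha\mu}\Gamma^{\beta\gamma}_\mu=g^{\beta\mu}\Gamma^{\alpha\gamma}_\mu,$$
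$$g^{\alpha\mu}\big(\partial_\mu\Gamma^{\beta\gamma}_\delta-\partial_\delta\Gamma^{\beta\gamma}_\mu\big)=\Gamma^{\alpha\beta}_\mu\Gamma^{\mu\gamma}_\delta-\Gamma^{\alpha\gamma}_\mu\Gamma^{\mu\beta}_\delta .$$
By Proposition 4 they also hold for $g+\lambda\eta$, with the same $\Gamma$. Comparing coefficients of powers of $\lambda$ gives
$$\eta^{\alpha\mu}\Gamma^{\beta\gamma}_\mu=\eta^{\beta\mu}\Gamma^{\alpha\gamma}_\mu,\qquad d\omega^{\beta\gamma}=0,\qquad \Gamma^{\alpha\beta}_\mu\Gamma^{\mu\gamma}_\delta=\Gamma^{\alpha\gamma}_\mu\Gamma^{\mu\beta}_\delta.\tag{8}$$

The form $d\tau$ is parallel for $g$, so $\omega^{\beta n}=0$. Hence $\omega^{n\beta}=dg^{n\beta}=a_\beta\,dt^\beta$, and
$$\iota_E\omega^{\alpha\beta}=g^{n\mu}\Gamma^{\alpha\beta}_\mu=g^{\alpha\mu}\Gamma^{n\beta}_\mu=a_\beta\,g^{\alpha\beta}.$$
Since $\omega^{\alpha\beta}$ is closed, Cartan's formula gives $(a_\alpha+a_\beta)\,\omega^{\alpha\beta}=a_\beta\,dg^{\alpha\beta}$.

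Only $a_n$ vanishes, so we may define
$$H^{\alpha\beta}=\frac{g^{\alpha\beta}}{a_\alpha+a_\beta}\quad\text{for }(\alpha,\beta)\ne(n,n),\qquad H^{nn}=t^n,\qquad c^{\alpha\beta}_\gamma=\partial_\gamma H^{\alpha\beta}.\tag{9}$$
Then
$$c^{\alpha\beta}_\gamma=c^{\beta\alpha}_\gamma,\qquad c^{\alpha n}_\gamma=\delta^\alpha_\gamma,\qquad\Gamma^{\alpha\beta}_\gamma=a_\beta\,c^{\alpha\beta}_\gamma .$$
We claim that
$$\eta^{\alpha\mu}c^{\beta\gamma}_\mu=\eta^{\beta\mu}c^{\alpha\gamma}_\mu,\qquad c^{\alpha\beta}_\mu c^{\mu\gamma}_\delta=c^{\alpha\gamma}_\mu c^{\mu\beta}_\delta.\tag{10}$$
The first identity follows from (8) if $\gamma\ne n$, and the second if $\beta,\gamma\neq n$. The remaining cases are immediate from $c^{\alpha n}_\gamma=\delta^\alpha_\gamma$.

Thus $dt^\alpha\circ dt^\beta=c^{\alpha\beta}_\gamma dt^\gamma$ is a commutative, associative, $\eta$-invariant product with unit $dt^n$. Transport it to the tangent bundle by $\eta$. Its unit becomes $e$.

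Lower indices with $J=\eta^{-1}$. By (10), $\partial_\gamma H_{\alpha\beta}$ is totally symmetric. A closed homogeneous 1-form $\theta$ of degree $d\ne0$ has the primitive $\iota_E\theta/d$. Apply this first to $H_{\alpha\beta}dt^\beta$, of degree $2-a_\alpha$, to obtain a primitive $H_\alpha$. Then apply it to $H_\alpha dt^\alpha$, of degree $2$. The result is a function $\mathcal F\in\mathcal A$ with
$$E\mathcal F=2\mathcal F,\qquad \partial_\alpha\partial_\beta\partial_\gamma\mathcal F=J(\partial_\alpha\circ\partial_\beta,\partial_\gamma).$$
Together with (3), this gives potentiality, $\mathcal L_EJ=J$ and $\mathcal L_E\circ=\circ$. The intersection form is $EH^{\alpha\beta}=g^{\alpha\beta}$. We have constructed a Frobenius structure on $\widetilde U$.

**Local uniqueness.** Take any Frobenius structure on an open subset of $\widetilde U$ with the same $g$, $e$ and $E$. By (1), its cometric is $\eta$. Its 1-forms $dt^\alpha\circ dt^\beta$ are closed and have degree $a_\alpha+a_\beta$. Their contractions with $E$ are the $g^{\alpha\beta}$. Cartan's formula gives
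$$(a_\alpha+a_\beta)\,dt^\alpha\circ dt^\beta=dg^{\alpha\beta}.$$
Also $dt^n\circ dt^n=dt^n$, since $\eta(dt^n)=e$. So the product is the one defined by (9).

In particular the structure descends to $U_v$, because $g$, $e$ and $E$ are defined there.

**Semisimplicity.** Let $\Delta=\det(g^{ij})$. Its pull-back under $p$ is a constant times the square of the Jacobian of $p$. By (2), $\Delta$ therefore has a reduced zero divisor. The eigenvalues of $E\circ$ are the roots $\lambda$ of
$$\det(g-\lambda\eta)=\Delta(s^1-\lambda,s^2,\dots,s^n).$$
Since $\Delta$ is reduced, these roots are distinct at a generic point. This completes the proof of parts 2 and 3. ∎

## 6. Classification

### Proof of Theorem A(4)

Let $e$ be the unit of the given structure. The identities $[E,e]=-e$ and $\mathcal L_e^2g=0$ hold on $\Omega$ by (1), and hence on all of $M$. The first one forces
$$e=\sum_{i\le m}h^i(\tau)\frac\partial{\partial s^i},\qquad h^i\in\mathcal O(\mathbb H).$$

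Work over a disc in $\mathbb H$ on which $(h^1,\dots,h^m)$ has no zero, and put
$$q(\tau)=(h^1(\tau),\dots,h^m(\tau),0,\dots,0,\tau)\in N\setminus Z .$$
Change $s^1,\dots,s^m$ linearly over the disc so that $e=\partial/\partial s^1$ and $q(\tau)=(1,0,\dots,0,\tau)$.

For $i,j\le m$, the value $g^{ij}(q(\tau))$ is the coefficient of $(s^1)^2$ in $g^{ij}$. It vanishes because $\mathcal L_e^2g=0$. Also $g^{in}(q(\tau))=\delta^i_1$ and $g^{nn}=0$. So $g$ has rank two on the span of $ds^1,\dots,ds^m,d\tau$, which is the space of $\sigma$-invariant covectors. By Lemma 1(b), $q(\tau)$ lies over a vertex.

There are finitely many vertices, so one vertex $v$ occurs for uncountably many $\tau$. By the identity theorem, $e=h(\tau)e_v$ for some $h\in\mathcal O(\mathbb H)$.

Now use the coordinates of §4.1 for $v$. Where $h\ne0$, replace $s^1$ by $\tilde s=s^1/h$, so that $e=\partial/\partial\tilde s$. Since $g^{1n}=s^1$ and $g^{nn}=0$,
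$$g(d\tilde s,d\tilde s)=h^{-2}g^{11}-2\frac{h'}h\,\tilde s^{\,2}.$$
By Proposition 4, $g^{11}$ has degree at most one in $s^1$. Hence $\mathcal L_e^2g=0$ forces $h'=0$.

After a rescaling we therefore have $e=e_v$. By (1), $\mathcal L_{e_v}g$ is nondegenerate on $\Omega$, so $\Omega\subset U_v$. The local uniqueness proved in §5 identifies the two structures. Finally, $v$ is unique because it is the direction of $e$ in $\mathbb P^{m-1}$. ∎

### Proof of Theorem C

If $m=1$, there is exactly one vertex and $U_v=M$. This gives existence.

Conversely, let $(\circ,e,\mathcal E,J)$ be a Frobenius structure on $\Omega$ with intersection form $g$. By Hartogs' theorem, these tensors and $\eta=J^{-1}$ extend to $M$. So we may assume $\Omega=M$.

We first show that $\mathcal E$ is a constant multiple of $E$. Lift $\mathcal E$ by $p$ to the complement of the ramification locus in $Y$, which is connected. By (1), the lift is an infinitesimal homothety of a constant metric, so it is an affine vector field. It thus acts linearly on $F^1_{\mathbb C}$, kills $\mathbf a$, and commutes with $\widetilde W$.

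Commuting with the reflection in a root $\alpha$ gives $\mathcal E\alpha=\mu_\alpha\alpha$ for some scalar $\mu_\alpha$. It also gives $\mu_\alpha=\mu_\beta$ whenever $I(\alpha,\beta)\ne0$. Since $R$ is irreducible and spans $F$, the field $\mathcal E$ acts on $F_{\mathbb C}$ as a scalar. This scalar is zero because $\mathcal E\mathbf a=0$.

Take a coordinate $u$ as in §2. Since $wu-u\in F_{\mathbb C}$ for all $w\in\widetilde W$, the affine function $\mathcal Eu$ is invariant. It is therefore orthogonal to $F$, so $\mathcal Eu=c_0+c_1\tau$. Thus
$$\mathcal E=(c_0+c_1\tau)E,\qquad \mathcal L_{\mathcal E}g=-2c_1\,E\otimes E .$$
Comparing ranks with (1) gives $c_1=0$ and $D=1$. Also $c_0\ne0$, because $g\ne0$.

Put $k=1/c_0$. Then $\mathcal L_E\eta=-k\eta$, so $\eta^{ij}$ has degree $d_i+d_j-k$. At a point of $Z$, the entry $\eta^{ij}$ can be nonzero only if $d_i+d_j=k$. Since $\eta$ is nondegenerate there, the multiset $\{d_1,\dots,d_n\}$ is invariant under $d\mapsto k-d$.

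Its minimum $0$ occurs once and its maximum $1$ occurs $m$ times. Hence $k=1$ and $m=1$. So $\mathcal E=E$, and Theorem A(4) gives uniqueness. ∎

## 7. Counting the vertices: proof of Theorem B

We use Saito's classification and his table of exponents [S1, §§5, 7]. The systems of types $E_6,E_7,E_8,F_4,G_2$ all have $m=1$. By Theorem A(1), each has exactly one vertex. We also use that all basic invariants have degree $1$ in types $A_l^{(1,1)}$ and $C_l^{(1,1)}$ [L].

### Type $A_l^{(1,1)}$

Here $m=l+1$. With $C=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, we have
$$X_\tau/\Lambda=\{(x_0,\dots,x_l)\in C^{l+1}:\textstyle\sum x_i=0\},\qquad \overline W=S_{l+1}.$$
The stabilizer of a point is a Young subgroup. It has no nonzero invariant tangent vector exactly when all $x_i$ are equal. So the vertices correspond to the $(l+1)^2$ points of $C[l+1]$.

At each vertex $w$ is a Coxeter element of $S_{l+1}$. The flat coordinates have degrees $j/(l+1)$, $0\le j\le l+1$.

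### The remaining types

In each remaining type there are orthogonal vectors $\varepsilon_1,\dots,\varepsilon_l\in F$ of equal length, a lattice $L\subset\operatorname{rad}I$, and a subset $T\subset\frac12L/L$ with the following property. Up to scalar multiples, the roots are
$$\pm\varepsilon_i\pm\varepsilon_j+L\quad(i\ne j),\qquad \pm\varepsilon_i+\kappa+L\quad(\kappa\in T).$$
The size of $T$ is read off from Saito's list.

| type | size of $T$ |
|---|---|
| $D_l^{(1,1)}$ | $0$ |
| $B_l^{(t_1,t_2)}$ | $t_1t_2$ |
| $C_l^{(t_1,t_2)}$ | $4/(t_1t_2)$ |
| $A_1^{(1,1)*},\ B_l^{(2,2)*},\ C_l^{(1,1)*},\ BC_l^{(2,1)},\ BC_l^{(2,4)}$ | $3$ |
| the two systems $BC_l^{(2,2)}$ | $2$ and $4$ |

Put $k=4-|T|$. The rank ranges in the list give $k\le l$.

Let $R^+$ be the system of type $C_l^{(1,1)}$ with the same $L$ and with $T$ replaced by all of $\frac12L/L$. Its Weyl group $\widetilde W^+$ acts on the same space $Y$ and contains $\widetilde W$. Its orbit space $M^+$ is a vector bundle over $\mathbb H$.

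For fixed $\tau$, regard $L$ as a lattice in $\mathbb C$. Put $C=\mathbb C/L$ and $x_i=x(\varepsilon_i)$. The projectivized fibre of $M^+$ is
$$C^l/W(B_l)=\operatorname{Sym}^l(C/\pm1),$$
the projective space of binary forms of degree $l$. For $\kappa\in C[2]$, the condition that some $x_i$ equals $\kappa$ defines a hyperplane $\{\ell_\kappa=0\}$.

Evaluations of binary forms of degree $l$ at $k\le l$ distinct points are linearly independent. So the $\ell_\kappa$ with $\kappa\notin T$ are part of a system of basic invariants for $\widetilde W^+$.

**Lemma 5.** *Replacing each $\ell_\kappa$, $\kappa\notin T$, by a square root $y_\kappa$ gives a system of basic invariants for $\widetilde W$.*

*Proof.* Let $H=\bigcup_{\kappa\notin T}\{\ell_\kappa=0\}\subset M^+$. The group $\widetilde W$ is generated by those reflections of $\widetilde W^+$ whose mirrors do not lie over $H$. It is therefore a normal subgroup.

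Stabilizers in $\widetilde W^+$ are generated by reflections, so the Galois covering $Y/\widetilde W\to M^+\setminus Z$ is unramified off $H$. The fundamental group of $M^+\setminus H$ is $\mathbb Z^k$. It is generated by meridians, whose images in $\widetilde W^+/\widetilde W$ have order at most two. Hence $|\widetilde W^+/\widetilde W|\le2^k$.

On the simply connected space $Y$, the function $\ell_\kappa$ vanishes to order two along its mirrors and nowhere else. So it has a holomorphic square root $y_\kappa$. This square root changes sign under the reflections in those mirrors, and it is fixed by all other reflections.

Thus the $y_\kappa$, $\kappa\notin T$, are $\widetilde W$-invariant, and their signs give a surjection $\widetilde W^+/\widetilde W\to\{\pm1\}^k$. By the bound above, it is an isomorphism. So $Y/\widetilde W$ is the covering of $M^+\setminus Z$ obtained by adjoining the $y_\kappa$. ∎

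Consequently $k$ basic invariants have degree $\frac12$, and $m=l+1-k$. The subspace $N$ is defined by $y_\kappa=0$ for all $\kappa\notin T$.

If some $x_i\notin C[2]$, then even $W_x^+$ fixes a line through $x$, so $x$ is not a vertex. A vertex therefore has all $x_i\in C[2]$. It is determined by the multiplicities $k_\kappa=\#\{i:x_i=\kappa\}$, which satisfy
$$\sum_{\kappa\in C[2]}k_\kappa=l,\qquad k_\kappa\ge0\ \ (\kappa\in T),\qquad k_\kappa\ge1\ \ (\kappa\notin T).\tag{11}$$

Conversely, a solution of (11) defines one point of $\mathbb P^{m-1}$. Its stabilizer in $\widetilde W^+$ is $\prod_\kappa W(B_{k_\kappa})$. The element $\hat\sigma$ lies in $\widetilde W^+$ and changes the sign of every $y_\kappa$. Hence
$$G=\prod_{\kappa\in T}W(B_{k_\kappa})\times\prod_{\kappa\notin T}W(D_{k_\kappa}),$$
and $G\rho$ consists of the elements with an odd number of sign changes in each factor with $\kappa\notin T$.

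This coset contains the product $w$ of one negative $k_\kappa$-cycle for each $\kappa$ with $k_\kappa>0$. Since $w$ has no nonzero fixed vector, the point is a vertex.

The number of solutions of (11) is $\binom{l-k+3}{3}=\binom{m+2}{3}$. This proves Theorem B. ∎

The element $w$ just described satisfies (∗) on each nonempty factor of $\Sigma$, with $h=2k_\kappa$. Its eigenvalues therefore give the degrees of the flat coordinates.

**Corollary 6.** *At the vertex with multiplicities (11), the flat coordinates have degrees*
$$0,\qquad 1,\qquad \frac{2j-1}{2k_\kappa}\quad(\kappa\in C[2],\ 1\le j\le k_\kappa).$$
*Vertices giving different partitions $\{k_\kappa\}$ of $l$ give Frobenius manifolds that are not locally isomorphic.*

*Proof.* The degrees are the eigenvalues of the covariant derivative of $E$ with respect to $J$, so they are local invariants. The smallest positive degree determines the largest $k_\kappa$. Removing the corresponding degrees and repeating recovers the partition. ∎

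## 8. The hypotheses of Theorem A(4)

Unlike in Theorem C, neither the hypothesis on the unit nor the one on the Euler field can be dropped from Theorem A(4).

**The unit.** Take $R=D_4^{(1,1)}$. Pull back along $M\to M^+$ the structure of the vertex $(4,0,0,0)$ of $C_4^{(1,1)}$. This gives a Frobenius structure on a dense open subset of $M$ with intersection form $g$ and Euler field $E$. It has a flat coordinate of degree $\frac18$, so it differs from the structure of the unique vertex $(1,1,1,1)$ of $R$. Its unit therefore does not extend holomorphically to $M$.

**The Euler field.** The long roots of $G_2^{(1,1)}$ form a system $A_2^{(1,1)}$, whose Weyl group has index two in that of $G_2^{(1,1)}$. A short reflection acts on the orbit space of $A_2^{(1,1)}$ as a fibrewise linear reflection. Hence $E_{A_2}=2E_{G_2}$.

This short reflection can be chosen to fix pointwise the surface $S$ of the vertex $x=0$ of $A_2^{(1,1)}$. It then preserves $e_v$, so the corresponding structure descends to a dense open subset of the orbit space of $G_2^{(1,1)}$. There it has intersection form $g$ and a globally holomorphic unit, but its Euler field is $2E$. We do not classify generically defined structures with such nonstandard Euler fields.
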